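\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{num}{}[section]

\newcommand{\rmap}{\longrightarrow}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\nG}[1]{\G^{(#1)}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Discontinuous cochains and the \v{C}ech-De Rham theorem for leaf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

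The subject of this note is the comparison of two models for the cohomology of the leaf space of a foliation. One is the classifying space of the holonomy groupoid. The other is the \v{C}ech-De Rham complex of Crainic and Moerdijk \cite{CM}, built from differential forms on transversals. The main result of \cite{CM} is that the two have the same cohomology (Theorem \ref{leaf} below). It rests on a more general statement, which identifies the sheaf cohomology of any \'etale groupoid, with or without compact supports, with a \v{C}ech cohomology (Theorem \ref{etale} below, which is Theorem 3 of \cite{CM}).

The proof in \cite{CM} connects Haefliger's bar complex to the \v{C}ech complex through a third complex, attached to a bisimplicial space. This is analysed by comma groupoids and Morita invariance in one direction, and by direct images of injective sheaves in the other. Compact supports call for a parallel argument, and the classifying space enters through Moerdijk's proof of Haefliger's conjecture \cite{conj}. Other approaches cover parts of the statement. For arbitrary supports one can view the category of embeddings as a site and use Grothendieck's comparison lemma and spectral sequence. For constant coefficients there are the stronger homotopy-theoretic results of Segal \cite{Segal} and Moerdijk \cite{embd}; short proofs of Segal's theorem, based on $\infty$-topos theory, are given by Carchedi \cite{Car} and Clough \cite{Clough}.

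Our purpose is to prove both theorems in full by comparing the two complexes directly. Evaluation on germs of embeddings is a chain map from the bar complex to the \v{C}ech complex. If cochains are allowed to be \emph{discontinuous}, both complexes come from free resolutions of $\ZZ$ over the underlying discrete groupoid, so this map is a homotopy equivalence. Since the Godement resolution consists of sheaves of discontinuous sections, this settles the case of arbitrary coefficients (Section \ref{disc}). There is no intermediate complex, and the only geometric step is an explicit contraction (Lemma \ref{cone}). The theorem for compact supports is obtained by transposing the same map. The theorem on the classifying space is obtained by taking singular cochains as coefficients (Section \ref{class}), with no appeal to Haefliger's conjecture or to Morita invariance.

The individual tools are known. The evaluation map is familiar from Segal's comparison \cite{Segal}, and Haefliger already used the Godement resolution to define his cohomology \cite{difcoh} (see also \cite{AC}). Contractible comma categories occur in \cite{CM} as well. Our Lemma \ref{cone} is the usual proof that a cofiltered category is acyclic, and we use it as in Quillen's Theorem A \cite{Qui}. The dual of a $c$-soft sheaf goes back to Borel and Moore \cite{BM}. Turning singular chains into a cosheaf by subdivision is Bredon's idea \cite{Bre}; compare \cite{Sella, Pet}. What we have not seen elsewhere is the reduction of the whole theorem to the comparison of two free resolutions.

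\section{The \v{C}ech-De Rham complex of a foliation}
\label{fol}

We begin with the definitions of \cite{CM}. Let $(M,\F)$ be a foliated manifold.

\begin{num}\label{basis}{\bf Transversal bases.}\rm\ A \emph{transversal} is an embedded submanifold transverse to the leaves and of complementary dimension. A \emph{holonomy embedding} $U\rmap V$ between transversals is an open embedding whose germ at each point is the holonomy of a path in a leaf. A family $\U$ of transversals is a \emph{transversal basis} if every point of every transversal $V$ lies in the image of a holonomy embedding $U\rmap V$ with $U\in\U$.
\end{num}

\begin{num}{\bf The complex.}\rm\ For such a family put
\[ \check{C}^k(\U;\Omega^l)=\prod_{U_0\stackrel{\sigma_1}{\rmap}\cdots\stackrel{\sigma_k}{\rmap}U_k}\Omega^l(U_0), \]
with one factor for each string of holonomy embeddings between members of $\U$. This is a double complex, with differentials $(-1)^kd$ and
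\begin{equation}\label{delta}
\begin{split}
(\delta c)(\sigma_1,\ldots,\sigma_{k+1})={}&\sigma_1^*c(\sigma_2,\ldots,\sigma_{k+1})+\sum_{i=1}^k(-1)^ic(\sigma_1,\ldots,\sigma_{i+1}\sigma_i,\ldots,\sigma_{k+1})\\
&+(-1)^{k+1}c(\sigma_1,\ldots,\sigma_k).
\end{split}
\end{equation}
Its total cohomology is denoted $\check{H}^*_{\U}(M/\F)$.
\end{num}

As usual, the classifying space $B\K$ of a topological groupoid $\K$ is the thick realization of its nerve $\K^{(\bullet)}$, and $H^*(B\K;\RR)$ is its singular cohomology.

\begin{st}\label{leaf} For every transversal basis $\U$ there is a natural isomorphism
\[ \check{H}^*_{\U}(M/\F)\cong H^*(BHol(M,\F);\RR). \]
\end{st}

The proof is completed in Section \ref{class}. All our double complexes have finitely many nonzero terms in each total degree. Hence a map between them which is a quasi-isomorphism on each row, or on each column, is one on total complexes. We use this without further mention.

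\section{The \v{C}ech complex of an \'etale groupoid}

Let $\G$ be a smooth \'etale groupoid, not necessarily Hausdorff, with source $s$ and target $t$. We write $\nG{k}$ for the space of strings $x_0\stackrel{g_1}{\rmap}\cdots\stackrel{g_k}{\rmap}x_k$, and $\epsilon_k:\nG{k}\rmap\nG{0}$ for the local homeomorphism sending a string to $x_0$.

\begin{num}\label{emb}{\bf Embeddings and bases.}\rm\ Let $U,V\subset\nG{0}$ be open. A \emph{$\G$-embedding} $\sigma:U\rmap V$ is a continuous section of $s$ over $U$ such that $t\sigma$ embeds $U$ into $V$. Composition is given by $(\tau\sigma)(y)=\tau(t\sigma(y))\,\sigma(y)$. The notation $g:x\rmap U$ means an arrow from $x$ to a point of $U$, and we put
\[ \sigma\cdot g=\sigma(t(g))\,g:\ x\rmap V. \]
We call a family $\U$ of open sets a \emph{$\G$-basis} if every point of every open $V\subset\nG{0}$ lies in $t\rho(W)$ for some $\G$-embedding $\rho:W\rmap V$ with $W\in\U$. Any basis for the topology of $\nG{0}$ is an example, and this is the case considered in \cite{CM}. We fix a $\G$-basis $\U$.
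\end{num}

\begin{num}{\bf The evaluation map.}\rm\ A \emph{$\G$-sheaf} is a sheaf $\A$ of abelian groups on $\nG{0}$ with a continuous action $g^*:\A_y\rmap\A_x$ of the arrows $g:x\rmap y$. Let
\[ E_k=\coprod_{U_0\stackrel{\sigma_1}{\rmap}\cdots\stackrel{\sigma_k}{\rmap}U_k}U_0, \]
the sum being over strings of $\G$-embeddings between members of $\U$. Define
\[ \varphi:E_k\rmap\nG{k},\qquad \varphi(y_0;\sigma_1,\ldots,\sigma_k)=(\sigma_1(y_0),\sigma_2(y_1),\ldots,\sigma_k(y_{k-1})), \]
where $y_i=t\sigma_i(y_{i-1})$. The face map $d_i$ of $E_k$ deletes $U_i$, composing the adjacent embeddings, and $d_0$ replaces $y_0$ by $y_1$. The map $\varphi$ commutes with faces. It is a local homeomorphism, as are all the face maps of $E_k$ and $\nG{k}$. We keep the letter $\A$ for the pull-backs of $\A$ along $\epsilon_k$ and $\epsilon_k\varphi$. The \emph{bar complex} and the \emph{\v{C}ech complex} are
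\[ B^k(\G;\A)=\Gamma(\nG{k};\A),\qquad \check{C}^k(\U;\A)=\Gamma(E_k;\A)=\prod_{U_0\rmap\cdots\rmap U_k}\Gamma(U_0;\A). \]
Both have the differential (\ref{delta}), written with arrows in the first case and with embeddings in the second. Pull-back of sections is a chain map, natural in $\A$:
\[ \varphi^*:B(\G;\A)\rmap\check{C}(\U;\A). \]
\end{num}

\begin{num}\label{god}{\bf Cohomology.}\rm\ For a $\G$-sheaf $\N$, let $\N^\sharp$ be the flabby sheaf of all sections, continuous or not: $\N^\sharp(V)=\prod_{x\in V}\N_x$. It is again a $\G$-sheaf, since $\G$-embeddings act on these sections pointwise. The \emph{Godement resolution} of $\A$ is
\begin{equation}\label{res}
0\rmap\A\rmap\A_0^\sharp\rmap\A_1^\sharp\rmap\cdots,\qquad \A_0=\A,\quad \A_{l+1}=\A_l^\sharp/\A_l.
\end{equation}
Pull-back along a local homeomorphism commutes with $\sharp$. It also preserves flabbiness, which is a local property \cite[II.3.1]{God}.

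Choose a resolution $\A\rmap\Res^*$ by $\G$-sheaves. If these are acyclic on every $\nG{k}$, the total cohomology of $B(\G;\Res^*)$ is Haefliger's $H^*(\G;\A)$. If they are acyclic on every $U\in\U$, that of $\check{C}(\U;\Res^*)$ is $\check{H}^*_{\U}(\G;\A)$. The choice does not matter, for the usual reason: $\Res^*$ and the resolution (\ref{res}) both map to the total complex of the Godement resolution of $\Res^*$, and these maps are quasi-isomorphisms on sections over the spaces in question. A flabby resolution serves for both theories.
\end{num}

\begin{num}\label{cpt}{\bf Compact supports.}\rm\ We recall the set-up of \cite[Section 3 and Appendix]{CrMo}. Let $\el$ be a sheaf on a possibly non-Hausdorff manifold $X$ which is $c$-soft, i.e.\ $c$-soft on each Hausdorff open set. For $V\subset X$ open, $\Gamma_c(V;\el)$ is the subgroup of $\prod_{x\in V}\el_x$ generated by the compactly supported sections over Hausdorff open subsets of $V$, extended by zero. Thus $\Gamma_c(V';\el)\subset\Gamma_c(V;\el)$ if $V'\subset V$. For an open cover $\{V_i\}$ of $V$, the Mayer-Vietoris sequence
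\begin{equation}\label{MV}
\bigoplus_{i,j}\Gamma_c(V_i\cap V_j;\el)\rmap\bigoplus_i\Gamma_c(V_i;\el)\rmap\Gamma_c(V;\el)\rmap0
\end{equation}
is exact. If $f:Y\rmap X$ is a local homeomorphism, $f^*\el$ is $c$-soft, and summation over the fibres gives $f_*:\Gamma_c(Y;f^*\el)\rmap\Gamma_c(X;\el)$.

For a $c$-soft $\G$-sheaf $\el$ one then has the complexes
\[ B_c^{-k}(\G;\el)=\Gamma_c(\nG{k};\el),\qquad \check{C}_c^{-k}(\U;\el)=\Gamma_c(E_k;\el)=\bigoplus_{U_0\rmap\cdots\rmap U_k}\Gamma_c(U_0;\el), \]
with differential $\sum(-1)^i(d_i)_*$, where $(d_0)_*$ uses the action. They are related by the chain map $\varphi_*:\check{C}_c(\U;\el)\rmap B_c(\G;\el)$. An arbitrary $\G$-sheaf $\A$ has a finite resolution $\el^*$ by $c$-soft $\G$-sheaves, for instance a truncation of (\ref{res}). The groups $H^*_c(\G;\A)$ and $\check{H}^*_{c,\U}(\G;\A)$ are the total cohomologies of $B_c(\G;\el^*)$ and $\check{C}_c(\U;\el^*)$.
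\end{num}

\begin{st}\label{etale} For every \'etale groupoid $\G$, every $\G$-basis $\U$ and every $\G$-sheaf $\A$, the map $\varphi$ induces natural isomorphisms
\[ \varphi^*:H^*(\G;\A)\stackrel{\sim}{\rmap}\check{H}^*_{\U}(\G;\A),\qquad \varphi_*:\check{H}^*_{c,\U}(\G;\A)\stackrel{\sim}{\rmap}H^*_c(\G;\A). \]
\end{st}

\section{Discontinuous cochains}
\label{disc}

In this section we prove Theorem \ref{etale}.

\begin{num}{\bf Two free resolutions.}\rm\ By a \emph{module} we mean a contravariant functor from $\G$, with its topology forgotten, to abelian groups. The stalks of a $\G$-sheaf form a module, and so does the constant functor $\ZZ$. Let $F_y$ be the module whose value at $x$ is the free abelian group on the arrows $x\rmap y$. Then $\Hom(F_y,N)=N_y$ for every module $N$, so sums of such modules are projective.

Let $P_k(x)$ and $Q_k(x)$ be the free abelian groups on the strings
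\[ x\stackrel{g}{\rmap}U_0\stackrel{\sigma_1}{\rmap}\cdots\stackrel{\sigma_k}{\rmap}U_k\quad(U_i\in\U) \qquad\mbox{and}\qquad x\stackrel{g}{\rmap}x_0\stackrel{g_1}{\rmap}\cdots\stackrel{g_k}{\rmap}x_k \]
respectively. These are modules by precomposition, and
\begin{equation}\label{free}
P_k=\bigoplus_{(y_0;\sigma_1,\ldots,\sigma_k)\in E_k}F_{y_0},\qquad Q_k=\bigoplus_{(x_0\rmap\cdots\rmap x_k)\in\nG{k}}F_{x_0}.
\end{equation}
The boundary is $\partial=\sum(-1)^id_i$, where $d_i$ deletes $U_i$ or $x_i$ and composes the adjacent arrows. For example, $d_0(g,\sigma_1,\ldots,\sigma_k)=(\sigma_1\cdot g,\sigma_2,\ldots,\sigma_k)$. We augment both complexes to $\ZZ$, letting $d_0$ send each string with $k=0$ to $1$. Applying $\varphi$ to the index sets in (\ref{free}) gives a chain map $P\rmap Q$ over the identity of $\ZZ$.
\end{num}

\begin{lem}\label{cone} Both $P$ and $Q$ are resolutions of $\ZZ$.
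\end{lem}

{\it Proof:} Fix $x$. The augmented complex $Q(x)$ is contracted by putting $1_x$ in front of a string.

Let $z$ be a cycle of the augmented complex $P(x)$, and let $\Sigma$ be the finite set of strings occurring in $z$, together with their iterated faces. As $\G$ is \'etale, there is a neighborhood $V$ of $x$ on which each $g:x\rmap U$ in $\Sigma$ extends to a $\G$-embedding $\hat g:V\rmap U$, with $\hat g(x)=g$. Two sections of $s$ that agree at $x$ agree near $x$. After shrinking $V$ we therefore have
\begin{equation}\label{hat}
\sigma\hat g=\widehat{\sigma\cdot g}\qquad\mbox{for each string }x\stackrel{g}{\rmap}U\stackrel{\sigma}{\rmap}U'\mbox{ in }\Sigma.
\end{equation}
Choose $W\in\U$, a $\G$-embedding $\rho:W\rmap V$ and $w\in W$ with $t\rho(w)=x$. The arrow $e=\rho(w)^{-1}:x\rmap W$ satisfies $\rho\cdot e=1_x$. On the span of $\Sigma$ define
\[ h(1)=(e),\qquad h(g,\sigma_1,\ldots,\sigma_k)=(e,\hat g\rho,\sigma_1,\ldots,\sigma_k). \]
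Then $d_0h=\mathrm{id}$, because $(\hat g\rho)\cdot e=\hat g\cdot1_x=g$. Next, $d_1h=hd_0$ by (\ref{hat}), and $d_{i+1}h=hd_i$ for $i>0$ is immediate. Hence $\partial h+h\partial=\mathrm{id}$, and $z=\partial hz$. \qed

\begin{prop}\label{flabby} If $\A$ is a flabby $\G$-sheaf, then $\varphi^*:B(\G;\A)\rmap\check{C}(\U;\A)$ is a quasi-isomorphism.
\end{prop}

{\it Proof:} Suppose first that $\A=\N^\sharp$, and let $N$ be the module of stalks of $\N$. A cochain is then an arbitrary family of elements of these stalks, indexed by the points of $\nG{k}$ or $E_k$. So (\ref{free}) gives
\[ B(\G;\N^\sharp)=\Hom(Q,N),\qquad \check{C}(\U;\N^\sharp)=\Hom(P,N). \]
Under these identifications $\partial$ induces (\ref{delta}), and $P\rmap Q$ induces $\varphi^*$. By Lemma \ref{cone}, $P\rmap Q$ is a map of projective resolutions of $\ZZ$ over the identity. It is therefore a chain homotopy equivalence, and so is $\varphi^*$.

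For any flabby $\A$, the pull-backs of (\ref{res}) to $\nG{k}$ and $E_k$ are exact sequences of flabby sheaves, so they stay exact on global sections. Thus $B(\G;\A)\rmap B(\G;\A_*^\sharp)$ and $\check{C}(\U;\A)\rmap\check{C}(\U;\A_*^\sharp)$ are quasi-isomorphisms. The first case applies to each $\A_l^\sharp$, and the result follows. \qed

{\it Proof of Theorem \ref{etale}:} For the first isomorphism, apply Proposition \ref{flabby} to each term of a flabby resolution of $\A$.

For the second, it suffices to show that $\varphi_*$ is a quasi-isomorphism for a single $c$-soft $\G$-sheaf $\el$. Put
\[ \el^\vee(V)=\Hom(\Gamma_c(V;\el),\QZ). \]
This is a sheaf by (\ref{MV}). It is flabby because extension by zero is injective and $\QZ$ is an injective group. For a local homeomorphism $f$ we have $(f^*\el)^\vee=f^*(\el^\vee)$, and the transpose of $f_*$ is the pull-back of sections $f^*$. Indeed, both assertions can be checked on open sets on which $f$ is injective, and there $f_*$ is extension by zero. In particular the action, an isomorphism $t^*\el\cong s^*\el$, makes $\el^\vee$ a $\G$-sheaf. Moreover, $\Hom(-,\QZ)$ carries
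\[ \varphi_*:\check{C}_c(\U;\el)\rmap B_c(\G;\el)\qquad\mbox{to}\qquad\varphi^*:B(\G;\el^\vee)\rmap\check{C}(\U;\el^\vee). \]
The latter is a quasi-isomorphism by Proposition \ref{flabby}. Since $\Hom(-,\QZ)$ is exact and kills no nonzero group, so is the former. \qed

\section{Relation to the classifying space}
\label{class}

Let $S_*(X)$ be the real singular chain complex of a space $X$. We use two textbook facts. First, for a topological groupoid $\K$, the cohomology $H^*(B\K;\RR)$ is naturally that of the double complex $\Hom(S_n(\K^{(k)}),\RR)$ \cite[Chapter 5]{Dup}. Second, barycentric subdivision $sd$ is a natural chain map homotopic to the identity, and, given an open cover, any chain becomes subordinate to it after finitely many subdivisions \cite[proof of Proposition 2.21]{Hat}.

\begin{num}\label{sing}{\bf Subdivided chains.}\rm\ Following Bredon, put
\[ \bar S_n(X)=\varinjlim\big(S_n(X)\stackrel{sd}{\rmap}S_n(X)\stackrel{sd}{\rmap}\cdots\big),\qquad \D^n(X)=\Hom(\bar S_n(X),\RR). \]
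The natural map $S_*(X)\rmap\bar S_*(X)$ is a quasi-isomorphism. Hence the double complex $\D^n(\K^{(k)})$ also computes $H^*(B\K;\RR)$. The second fact above also gives:
\begin{quote}
$(\ast)$ If a subspace $S'\subset S_n(X)$ is stable under $sd$ and contains all simplices subordinate to some open cover, then its limit along $sd$ is $\bar S_n(X)$.
\end{quote}
\end{num}

\begin{lem}\label{BG} For every \'etale groupoid $\G$ one has $H^*(\G;\RR)\cong H^*(B\G;\RR)$.
\end{lem}

{\it Proof:} We claim that $\D^n$ is a flabby sheaf on any space. For an open cover $\{V_i\}$ of $V$, let $S'$ be spanned by the simplices lying in some $V_i$. The sequence
\[ \bigoplus_{i,j}S_n(V_i\cap V_j)\rmap\bigoplus_iS_n(V_i)\rmap S'\rmap0 \]
is exact, as one sees for each simplex separately. Passing to the limit along $sd$, using $(\ast)$ and dualizing, we obtain the sheaf axiom. Flabbiness holds because $\bar S_n(V')\rmap\bar S_n(V)$ is injective for $V'\subset V$.

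The sheaves $\D^n$ are compatible with pull-back along local homeomorphisms. So $\D^n$ is a $\G$-sheaf on $\nG{0}$, and $B^k(\G;\D^n)=\D^n(\nG{k})$ with $\delta=\sum(-1)^id_i^*$. Since $\D^*$ computes singular cohomology and $\nG{0}$ has a basis of balls, $\RR\rmap\D^*$ is a flabby resolution. Thus the same double complex computes both sides. \qed

\begin{num}\label{red}{\bf The transversal groupoid.}\rm\ Let $\K=Hol(M,\F)$ and let $\U$ be a transversal basis. Let $T=\coprod_{U\in\U}U$, with its map $\iota:T\rmap M$. Let $\Ha$ be the pull-back of $\K$ to $T$, with space of arrows $T\times_M\K^{(1)}\times_MT$. This is the \'etale groupoid of holonomy germs between points of $T$. The $\Ha$-embeddings between members of $\U$ are the holonomy embeddings, and by \ref{basis} the family $\U$ is an $\Ha$-basis.
\end{num}

The next lemma is a case of the Morita invariance of classifying spaces \cite{Haefl}. With subdivided chains it reduces to an equivalence of discrete groupoids.

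\begin{lem}\label{morita} The functor $\Ha\rmap\K$ induces $H^*(B\K;\RR)\cong H^*(B\Ha;\RR)$.
\end{lem}

{\it Proof:} Fix $n$. The continuous maps from $\Delta^n$ to $\K$ form a discrete groupoid $\K[n]$, whose nerve has chain complex $S_n(\K^{(\bullet)})$. The same holds for $\Ha$. As $\Ha$ is a pull-back, $\Ha[n]\rmap\K[n]$ is fully faithful, hence an equivalence onto the full subgroupoid $\K'$ of objects isomorphic to one in the image. We get a quasi-isomorphism
\begin{equation}\label{equiv}
S_n(\Ha^{(\bullet)})\rmap S'_\bullet,
\end{equation}
where $S'_k\subset S_n(\K^{(k)})$ is spanned by the simplices $a$ for which $\epsilon_k a:\Delta^n\rmap M$ is an object of $\K'$. This condition is preserved by precomposition with maps $\Delta^n\rmap\Delta^n$, so $S'_k$ is stable under $sd$.

Every point of $M$ has a neighborhood $O$ with continuous maps $u:O\rmap T$ and $\gamma:O\rmap\K^{(1)}$ such that $\gamma(z)$ is an arrow $z\rmap\iota u(z)$. To construct them, slide along the plaques of a chart to a transversal through the point, and then apply the inverse of a holonomy embedding given by \ref{basis}. Any simplex in $O$ is then an object of $\K'$, so $S'_k$ contains all simplices subordinate to the cover $\{\epsilon_k^{-1}(O)\}$. By $(\ast)$, the limit of (\ref{equiv}) along $sd$ is a quasi-isomorphism $\bar S_n(\Ha^{(\bullet)})\rmap\bar S_n(\K^{(\bullet)})$. This holds for each $n$, and the lemma follows by dualizing. \qed

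{\it Proof of Theorem \ref{leaf}:} The De Rham complex $\Omega^*$ is a resolution of $\RR$ by $\Ha$-sheaves. They are acyclic on each $U\in\U$, which is an ordinary Hausdorff manifold. Hence $\check{H}^*_{\U}(M/\F)=\check{H}^*_{\U}(\Ha;\RR)$. Lemma \ref{morita}, Lemma \ref{BG} and Theorem \ref{etale} now give
\[ H^*(B\K;\RR)\cong H^*(B\Ha;\RR)\cong H^*(\Ha;\RR)\cong\check{H}^*_{\U}(\Ha;\RR)=\check{H}^*_{\U}(M/\F). \]
The composite is induced by pulling back cochains along the canonical maps $E_k\rmap\K^{(k)}$. It involves no choices, and it commutes with restriction to a smaller transversal basis. \qed

\begin{num}{\bf Remark.}\rm\ One may read ``holonomy embedding'' more narrowly, as the transport of all of $U$ along a single path. The proof is then unchanged, with $E_k$ and $P_k$ formed from these embeddings. The only embeddings it constructs are the composites $\hat g\rho$ in Lemma \ref{cone}. There $\rho$ is given by \ref{basis}, and $\hat g$ is of the narrower kind once $V$ is small.
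\end{num}

\end{document}
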